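\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Reflected dynamic programming principles]{Strong uniqueness for the Neumann problem in $C^1$-domains and convergence of reflected dynamic programming principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the comparison principle for viscosity solutions of the mixed Dirichlet--Neumann problem for the $p$-Laplacian, $1<p<\infty$, in every bounded $C^1$-domain. No exterior sphere condition and no modulus of continuity for the normal is required. The result is false in Lipschitz domains, however small the Lipschitz constant. As a consequence, monotone and consistent dynamic programming principles with reflection, such as tug-of-war with noise confined to the domain, converge uniformly to the variational solution. For $p=\infty$ we obtain comparison and convergence in $C^2$-domains without convexity.
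\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with outer unit normal $n$. Split its boundary into a closed part $\Gamma_D$ and the remainder $\Gamma_N$, and let $g\in C(\Gamma_D)$. We study the problem
\begin{equation}\label{P}
\left\{
\begin{array}{cccl}
-\Delta_p u&=&0&\text{ in }\Omega,\\
\partial_n u&=&0&\text{ on }\Gamma_N,\\
u&=&g&\text{ on }\Gamma_D,
\end{array}\right.
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. A model approximation for $p\ge2$ comes from playing tug-of-war with noise \cite{PS,MPR} with the token confined to $\Ob$, until it is within distance $\eps$ of $\Gamma_D$. With $\Omega_\eps(x)=B_\eps(x)\cap\Ob$, $\alpha=\frac{p-2}{p+d}$ and $\beta=1-\alpha$, the dynamic programming principle reads
\begin{equation}\label{TOW}
u_\eps(x)=\frac\alpha2\Big(\sup_{\Omega_\eps(x)}u_\eps+\inf_{\Omega_\eps(x)}u_\eps\Big)+\frac{\beta}{|\Omega_\eps(x)|}\int_{\Omega_\eps(x)}u_\eps\,dy .
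\end{equation}
When the ball lies in $\Omega$, a Taylor expansion produces the $p$-Laplacian at order $\eps^2$. When part of the ball is cut off, an inward drift of order $\eps$ appears, and it produces the Neumann condition.

For the pure Dirichlet problem, del Teso, Manfredi and Parviainen \cite{dTMP} gave an analytic proof of convergence for a general class of such schemes. They verified the \emph{strong uniqueness property} of Barles and Souganidis \cite{BS} in smooth domains. They then reached rough domains by using solutions in smooth auxiliary domains, namely rings, as barriers.

For Neumann conditions, the obstacle is the comparison principle itself. The viscosity formulation of \eqref{P} makes sense as soon as $n$ is continuous. However, the comparison theorems for second order equations, which descend from Lions' work on the first order case \cite{Lions}, need more. They require a uniform exterior sphere condition \cite[Theorem 7.5]{CIL}, a boundary of class at least $C^{1,1}$ \cite{Ba93,Ba99}, or a boundary operator that is much smoother in $x$ than the normal of a $C^1$-domain \cite{Ishii,IS}. The reason is that doubling of variables relies on the inequality $(x-y)\cdot n(x)\ge-C|x-y|^2$. In a $C^{1,\gamma}$-domain one can instead use that weak solutions are $C^1$ up to $\Gamma_N$ \cite{Lie}. In a $C^1$-domain their gradients may be unbounded.

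The results on games reflect these restrictions. Lewicka and Peres \cite{LP} treat the Robin problem for $p=2$, and Han \cite{Han} treats oblique conditions for $p>2$, in $C^{1,1}$-domains. Calder's limit theorem on graphs \cite{Ca} is set on the torus. For $p=\infty$, the works \cite{CGR,ASS,APSS} assume that $\Omega$ is convex. For $p=2$, reversible walks converge in very rough domains by Dirichlet form methods \cite{BC}, but \eqref{TOW} has no such structure when $p\ne2$. To our knowledge it has remained open whether viscosity solutions of \eqref{P} are unique, and whether \eqref{TOW} converges, in a general $C^1$-domain.

We answer both questions affirmatively for $p<\infty$. Following the idea of \cite{dTMP}, we build a barrier on a smooth auxiliary domain. Here this is a domain $\Omega_\rho\supset\Ob$ obtained by smoothing $\Omega$ at scale $\rho$, and the barrier $\varphi$ is $p$-harmonic with a positive flux through $\partial\Omega_\rho$. The two normals differ by an angle that tends to zero with no rate. To have $\partial_n\varphi>0$ on the true boundary, the flux must therefore dominate a small multiple of $|\nabla\varphi|^{p-1}$, a quantity which is unbounded and depends on the flux. We close this loop with a fixed point argument. It rests on an energy estimate in a boundary strip that loses nothing as $\rho\to0$, obtained by an inner variation in the spirit of Rellich's identity and of Savar\'e \cite{Sav}.

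Two questions are not settled here: convergence of \eqref{TOW} in Lipschitz domains, where we show that the comparison principle fails, and the case $p=\infty$ below $C^2$.

\medskip
\textbf{Organization of the paper:}\nopagebreak

Section \S\ref{sec:gen} contains the definitions and the main results. In Section \S\ref{sec:sup} we prove strong uniqueness for $p<\infty$, and in Section \S\ref{sec:conv} we deduce convergence. Section \S\ref{sec:inf} deals with $p=\infty$. Section \S\ref{sec:ex} contains examples of schemes and the Lipschitz counterexample.

\medskip
\textbf{Notation}

$\bullet$ $p'=p/(p-1)$, and $B_r(x)$ is an open ball.

$\bullet$ $\Delta_\infty^N\phi=|\nabla\phi|^{-2}\langle D^2\phi\,\nabla\phi,\nabla\phi\rangle$ and $\Delta_p^N\phi=\Delta\phi+(p-2)\Delta^N_\infty\phi=|\nabla\phi|^{2-p}\Delta_p\phi$.

$\bullet$ Local extrema are taken relative to $\Ob$.

\section{General framework and main results}\label{sec:gen}

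\subsection{The mixed problem}
Throughout, $\Omega$ is a bounded $C^1$-domain unless stated otherwise. The set $\Gamma_D\subset\partial\Omega$ is closed and nonempty, and satisfies the following thickness condition:
\begin{equation}\label{T}
\begin{split}
&\text{for each $y\in\Gamma_D$ there is $\mu\in(0,1)$ such that, for a sequence of radii $r\to0$,}\\
&\text{there is $z\in\Gamma_D\cap B_r(y)$ with $\partial\Omega\cap B_{\mu r}(z)\subset\Gamma_D$.}
\end{split}
\end{equation}
We impose both boundary conditions in the relaxed sense, which is the sense inherited by limits of schemes.

\begin{definition}\label{def:visc}
Let $p\in(1,\infty]$. A bounded upper semicontinuous function $u$ on $\Ob$ is a \textbf{generalized subsolution} of \eqref{P} if the following holds. Whenever $\phi$ is smooth near $x_0\in\Ob$, $u-\phi$ has a local maximum at $x_0$, $\nabla\phi(x_0)\neq0$ and $-\Delta_p^N\phi(x_0)>0$, at least one of these alternatives is true:
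\begin{enumerate}
\item[\rm(N)] $x_0\in\overline{\Gamma_N}$ and $\partial_n\phi(x_0)\le0$;
\item[\rm(D)] $x_0\in\Gamma_D$ and $u(x_0)\le g(x_0)$.
\end{enumerate}
A function $v$ is a \textbf{generalized supersolution} if $-v$ is a generalized subsolution with datum $-g$. A \textbf{viscosity solution} is a function that is both.
\end{definition}

On $\Gamma_N$ this is the usual condition $\min\{-\Delta_p\phi,\partial_n\phi\}\le0$.

For $p<\infty$ and Lipschitz $g$, the \textbf{weak solution} $w$ is the minimizer of $\int_\Omega|\nabla w|^p$ among the functions in $W^{1,p}(\Omega)$ with trace $g$ on $\Gamma_D$. The weak comparison principle gives $\|w_1-w_2\|_\infty\le\|g_1-g_2\|_\infty$. For continuous $g$ we therefore define $w$ by uniform approximation.

\subsection{Reflected mean value properties}
An \textbf{average} $A_\eps$ acts on a class of bounded functions on $\Ob$ that contains $C(\Ob)$. We require that $A_\eps[v](x)$ is nondecreasing in $v$, that it depends only on the values of $v$ in $\overline{B_\eps(x)}$, and that $A_\eps[v+t]=A_\eps[v]+t$ for constants $t$.

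\begin{definition}\label{def:mvp}
A family of averages is a \textbf{reflected mean value property} for the $p$-Laplacian if there is $c>0$ with the following property. Let $\phi$ be smooth near $x_0\in\Ob$ with $\nabla\phi(x_0)\ne0$, let $\eps_k\to0$ and $\Ob\ni x_k\to x_0$, and put
\[
Q_k=\frac{A_{\eps_k}[\phi](x_k)-\phi(x_k)}{c\,\eps_k^2}.
\]
\begin{enumerate}[\rm(i)]
\item If $\dist(x_k,\partial\Omega)>\eps_k$ for all $k$, then $Q_k\to\Delta_p^N\phi(x_0)$.
\item If $x_0\in\partial\Omega$ and $\partial_n\phi(x_0)>0$, then $\limsup Q_k\le\Delta_p^N\phi(x_0)$. If $x_0\in\partial\Omega$ and $\partial_n\phi(x_0)<0$, then $\liminf Q_k\ge\Delta_p^N\phi(x_0)$.
\end{enumerate}
\end{definition}

Let $G\in C(\Ob)$ extend $g$, and put $D_\eps=\{x\in\Ob:\dist(x,\Gamma_D)\le\eps\}$. The associated dynamic programming principle is
\begin{equation}\label{DPP}
\left\{
\begin{array}{cccl}
u_\eps&=&A_\eps[u_\eps]&\text{ in }\Ob\setminus D_\eps,\\
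u_\eps&=&G&\text{ in }D_\eps.
\end{array}\right.
\end{equation}

\subsection{Main results}

\begin{theorem}[Strong uniqueness property]\label{thm:sup}
Let $1<p<\infty$, let $\Omega$ be a bounded $C^1$-domain, and assume \eqref{T}. The weak solution $w$ belongs to $C(\Ob)$, equals $g$ on $\Gamma_D$, and is a viscosity solution of \eqref{P}. Every generalized subsolution $u$ and every generalized supersolution $v$ satisfy
\[
u\le w\le v\quad\text{in }\Ob .
\]
\end{theorem}

\begin{theorem}\label{thm:inf}
Let $p=\infty$, let $\Omega$ be a bounded $C^2$-domain, and assume \eqref{T}. Every generalized subsolution $u$ and every generalized supersolution $v$ satisfy $u\le v$ in $\Ob$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume the hypotheses of Theorem \ref{thm:sup} or of Theorem \ref{thm:inf}. Let $\{A_\eps\}$ be a reflected mean value property, and let $u_\eps$ be uniformly bounded solutions of \eqref{DPP}. Then, as $\eps\to0$, the functions $u_\eps$ converge uniformly in $\Ob$ to the unique viscosity solution of \eqref{P}.
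\end{theorem}

We check in Section \S\ref{sec:ex} that Theorem \ref{thm:conv} applies to \eqref{TOW} for $2\le p\le\infty$.

In a Lipschitz domain, the relaxed form of (N) asks that $\nabla\phi(x_0)\cdot\nu\le0$ for some limit $\nu$ of normals at points tending to $x_0$. With this convention, the class $C^1$ cannot be enlarged to domains with small Lipschitz constant.

\begin{propo}\label{prop:lip}
For every $\delta\in(0,1)$ there are a bounded planar domain, locally given by $\delta$-Lipschitz graphs, a closed arc $\Gamma_D$ and a smooth datum $g$ for which the inequality $u\le v$ fails for all $p\in(1,\infty]$.
\end{propo}

\section{Strong uniqueness property for the mixed problem in $C^1$-domains}\label{sec:sup}

\subsection{Ring barriers}
We first recover the Dirichlet condition, including at the junction with $\Gamma_N$. The argument adapts the ring barriers of \cite{MPR,dTMP}. We tilt the barrier so that it also respects the Neumann condition.

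\begin{lemma}\label{lem:ring}
Let $p\in(1,\infty]$ and let $u$ be a generalized subsolution. Then
\begin{enumerate}[\rm(a)]
\item $u(y)\le g(y)$ for $y\in\Gamma_D$;
\item $u(y)\le\limsup_{\Omega\ni x\to y}u(x)$ for $y\in\Gamma_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $(\gamma+1)(p-1)>d-1$. The function $R(x)=-|x|^{-\gamma}$ satisfies
\[
\Delta_p^NR\le-c|x|^{-\gamma-2},\qquad |D^2R|\le C|x|^{-\gamma-2},\qquad |\nabla R|\ge c\quad\text{for }0<|x|\le3 .
\]
Hence we can fix $\tau>0$ so small that $R-\tau x_d$ has nonzero gradient and $\Delta_p^N(R-\tau x_d)<0$ for $0<|x|\le3$, and so that
\[
-2^{-\gamma}<b_1:=-3^{-\gamma}-4\tau .
\]
We use coordinates in which $y=0$ and $n(y)=-e_d$, dilated by a factor $1/r$. Then $\partial\Omega\cap B_5$ is a graph whose slope is $o(1)$ as $r\to0$.

(a) Suppose $u(y)>g(y)$, and take $M>u(y)>m>g(y)$. For small $r$ we have $u\le M$ in $\Ob\cap B_5$ and $g\le m$ on $\Gamma_D\cap B_5$. Take $r$ and $z$ as in \eqref{T}. For a number $\lambda\in(0,\mu/2)$, put
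\[
z'=z-\lambda e_d,\qquad b(x)=R(x-z')-\tau x_d,\qquad K=\Ob\cap\overline{B_3(z')}\subset B_5 .
\]
If $x\in K\cap\overline{\Gamma_N}$, then $|x-z'|\ge\mu/2$ and $(x-z')\cdot n(x)\ge-\lambda-o(1)$. Thus
\[
\partial_nb(x)\ge\tau-\gamma(\mu/2)^{-\gamma-2}\lambda-o(1)>0,
\]
provided we fix $\lambda=\lambda(d,p,\mu)$ small and then take $r$ small. Since $\dist(z',\Ob)\ge\lambda/2$, we have
\[
b\ge b_0:=-(\lambda/2)^{-\gamma}-4\tau\ \text{ in }K,\qquad b\ge b_1\ \text{ on }K\cap\partial B_3(z'),\qquad b(0)\le-2^{-\gamma}.
\]
Let $\phi=m+(M-m)(b-b_0)/(b_1-b_0)$. A positive maximum of $u-\phi$ over $K$ cannot lie on $\partial B_3(z')$, where $\phi\ge M$. It would therefore be a local maximum at which $u>m$, and at which both (N) and (D) fail. So $u\le\phi$ in $K$, and
\[
u(y)\le m+\theta(M-m),\qquad\theta=\frac{-2^{-\gamma}-b_0}{b_1-b_0}<1 .
\]
As $\theta$ does not depend on $M$ and $m$, letting $M\downarrow u(y)$ and $m\downarrow g(y)$ gives a contradiction.

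(b) Suppose that $M>u(y)>m>\limsup_{\Omega\ni x\to y}u(x)$. For small $r$, the ball $B_5$ misses $\Gamma_D$, and $u\le m$ in $\Omega\cap B_5$. Repeat the argument with
\[
b(x)=R(x-e_d),\qquad K=\Ob\cap\{\tfrac12\le|x-e_d|\le3\},\qquad b_0=-2^\gamma,\qquad b_1=-3^{-\gamma}.
\]
The inner sphere lies in $\Omega$, so $u\le m\le\phi$ there. On $K\cap\partial\Omega$ we have $(x-e_d)\cdot n(x)=1+o(1)$, so $\partial_nb>0$. Since $b(0)=-1<b_1$, we again get $u(y)\le m+\theta(M-m)$ with a fixed $\theta<1$. Letting $M\downarrow u(y)$ gives a contradiction.
\end{proof}

\subsection{Weak solutions}
In the rest of this section $1<p<\infty$. We use three known facts.

\begin{enumerate}
\item[(F1)] An upper semicontinuous viscosity subsolution of $-\Delta_pu=0$ in an open set, tested only with functions of nonzero gradient, is $p$-subharmonic \cite{JLM}. It therefore obeys the comparison principle against $p$-superharmonic functions \cite[Chapter 7]{HKM}.

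\item[(F2)] Let $D$ be a bounded Lipschitz domain, and let $v\in W^{1,p}(D)$ satisfy
\[
\int_D|\nabla v|^{p-2}\nabla v\cdot\nabla\xi\ge0
\]
for all nonnegative $\xi\in W^{1,p}(D)$ supported in a ball $B_{2r}$. Then, for every $k\in\R$,
\[
\operatorname*{ess\,sup}_{D\cap B_r}(k-v)_+\le C\|(k-v)_+\|_{L^p(D\cap B_{2r})},
\]
where $C$ depends on $d,p,r$ and the Lipschitz character of $D$. If equality holds for all such $\xi$, then $v$ is continuous in $\overline D\cap B_{2r}$. After flattening and even reflection, these are interior estimates from \cite[Chapters 3 and 6]{HKM}.

\item[(F3)] Let $D=\{x_d>\psi(x')\}$, where $\psi(0)=0$ and $|\nabla\psi|,|D^2\psi|\le1$. Let $v\in W^{1,p}(D\cap B_2)$ be a weak solution of $\Delta_pv=0$ with $|\nabla v|^{p-2}\partial_nv=h$ on $\partial D\cap B_2$, where $h$ is Lipschitz. Then
\[
\|\nabla v\|_{C^{0,\vartheta}(\overline D\cap B_1)}\le C\Big(\|\nabla v\|_{L^p(D\cap B_2)}+\|h\|_{C^{0,1}}^{1/(p-1)}\Big),
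\]
where $\vartheta\in(0,1)$ and $C$ depend only on $d$ and $p$. By homogeneity, Poincar\'e's inequality and local boundedness, this is the local form of \cite[Theorem 2]{Lie}.
\end{enumerate}

\begin{lemma}\label{lem:weak}
The weak solution $w$ belongs to $C(\Ob)$, equals $g$ on $\Gamma_D$, and is a viscosity solution.
\end{lemma}

\begin{proof}
The conclusions are stable under uniform limits, so let $g$ be Lipschitz. Then $w$ is bounded, and it is continuous in $\Ob\setminus\Gamma_D$ by (F2). We claim that $w^*(x)=\limsup_{\Omega\ni y\to x}w(y)$ is a generalized subsolution.

Otherwise there are $\phi$ and $x_0$ as in Definition \ref{def:visc} for which (N) and (D) both fail. We may assume that the maximum is strict and equal to zero. Choose a small ball $B$ centred at $x_0$, and then a small $\eta>0$, so that
\begin{itemize}
\item $\nabla\phi\ne0$ and $-\Delta_p\phi>0$ in $B$, and $\partial_n\phi>0$ on $B\cap\Gamma_N$;
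\item $\phi-\eta>g$ on $B\cap\Gamma_D$, and $\phi-\eta>w^*$ on $\partial B\cap\Ob$.
\end{itemize}
The function $\xi=(w-\phi+\eta)_+\mathbf 1_B$ belongs to $W^{1,p}(\Omega)$, is not identically zero, and has zero trace on $\Gamma_D$. The equation for $w$ and an integration by parts give
\[
\int_\Omega\big(|\nabla w|^{p-2}\nabla w-|\nabla\phi|^{p-2}\nabla\phi\big)\cdot\nabla\xi
=\int_\Omega\xi\,\Delta_p\phi-\int_{\Gamma_N}\xi\,|\nabla\phi|^{p-2}\partial_n\phi\,dS<0 .
\]
The left-hand side is nonnegative by monotonicity, which proves the claim. In the same way the lower envelope $w_*$ is a generalized supersolution. Lemma \ref{lem:ring}(a) now gives $w^*\le g\le w_*$ on $\Gamma_D$.
\end{proof}

\subsection{Barriers on smooth auxiliary domains}
Let $g$ be Lipschitz, fix $s>0$, and write
\[
U_k=\{x\in\R^d:\dist(x,\Gamma_D)>ks\},\qquad k=1,\dots,4 .
\]
The next result is the core of the paper. It approximates $w$ by $p$-harmonic functions that satisfy the Neumann inequality strictly, at every point, and in the classical sense.

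\begin{propo}\label{prop:bar}
For all small $\rho>0$ there are a smooth domain $\Omega_\rho\supset\Ob$ and a $p$-harmonic function $\varphi_\rho$ in $\Omega_\rho\cap U_1$ such that
\begin{enumerate}[\rm(a)]
\item $\partial_n\varphi_\rho>0$ on $\partial\Omega\cap\overline{U_4}$;
\item $\varphi_\rho\to w$ locally uniformly in $\Omega\cap U_1$ as $\rho\to0$;
\item $\liminf_{\rho\to0}\min_{\Ob\cap\overline{U_4}}(\varphi_\rho-w)\ge0$.
\end{enumerate}
\end{propo}

\begin{proof}
Constants may depend on $d,p,\Omega,\Gamma_D,s$ and $w$, but never on $\rho$.

\smallskip
\emph{1. The smooth domains.}
Choose $\sigma\in C^1(\R^d)$, equal to $1$ outside a large ball, with $\Omega=\{\sigma<0\}$, $\partial\Omega=\{\sigma=0\}$ and $\nabla\sigma\ne0$ on $\partial\Omega$. Put
\[
\omega=\omega(\rho)=\rho+\sup_{|x-y|\le\rho}|\nabla\sigma(x)-\nabla\sigma(y)|,
\]
so that $\omega\to0$. The mollification $\sigma_\rho$ of $\sigma$ with a radial kernel supported in $B_\rho$ satisfies
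\[
|\sigma_\rho-\sigma|\le\rho\omega,\qquad|\nabla\sigma_\rho-\nabla\sigma|\le\omega,\qquad|D^2\sigma_\rho|\le C\omega/\rho .
\]
Let $\Omega_\rho=\{\sigma_\rho<2\rho\omega\}\supset\Ob$, with outer normal $n_\rho$. These domains converge to $\Omega$ in the $C^1$ sense. So their Lipschitz characters, and their Sobolev, trace and Poincar\'e constants, are uniform in $\rho$. The curvature of $\partial\Omega_\rho$ is at most $C\omega/\rho$. Moreover, for each $x\in\partial\Omega$ there is $\hat x\in\partial\Omega_\rho$ with
\begin{equation}\label{close}
|x-\hat x|\le C\rho\omega<\rho,\qquad|n(x)-n_\rho(\hat x)|\le C\omega .
\end{equation}

\smallskip
\emph{2. A family of flux problems.}
Let $\{x_j\}_{j\in J}$ be a maximal $\rho$-separated subset of $\partial\Omega\cap\overline{U_4}$. Then $\#J\le C\rho^{1-d}$, and the balls $B_{10\rho}(x_j)$ have bounded overlap. Fix a smooth $\chi$ with $\mathbf 1_{B_2}\le\chi\le\mathbf 1_{B_3}$. For $a\in[0,\infty)^J$ define
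\[
h_a(x)=\sum_ja_j\,\chi\Big(\frac{x-x_j}\rho\Big),\qquad\|a\|=\Big(\rho^{d-1}\sum_ja_j^{p'}\Big)^{1/p'} .
\]
By bounded overlap, $\|h_a\|_{L^{p'}(\partial\Omega_\rho)}\le C\|a\|$.

Extend $w$ to a function in $W^{1,p}(\R^d)$. Let $\varphi^a$ be the minimizer of
\[
I_a(\varphi)=\frac1p\int_{\Omega_\rho}|\nabla\varphi|^p\,dx-\int_{\partial\Omega_\rho}h_a\varphi\,dS
\]
among the $\varphi\in W^{1,p}(\Omega_\rho)$ with $\varphi=w$ a.e.\ in $\Omega_\rho\setminus U_1$. The latter set contains a fixed ball, so Poincar\'e's inequality applies to $\varphi-w$. The minimizer is $p$-harmonic in $\Omega_\rho\cap U_1$ and has flux $h_a$ through $\partial\Omega_\rho\cap U_1$. By uniform convexity, $a\mapsto\varphi^a$ is continuous into $W^{1,p}(\Omega_\rho)$.

From $I_a(\varphi^a)\le I_a(w)$ and the trace and Poincar\'e inequalities, we obtain for $\|a\|\le1$ first that $\|\varphi^a\|_{W^{1,p}(\Omega_\rho)}\le C$, and then that
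\begin{equation}\label{energy}
\int_{\Omega_\rho}|\nabla\varphi^a|^p\le\int_{\Omega_\rho}|\nabla w|^p+C\|a\| .
\end{equation}

\smallskip
\emph{3. The energy in a boundary strip.}
We claim that
\begin{equation}\label{strip}
\sum_j\int_{\Omega_\rho\cap B_{7\rho}(x_j)}|\nabla\varphi^a|^p\le C\rho\qquad\text{whenever }\|a\|\le1 .
\end{equation}
Fix a smooth, compactly supported vector field $X_0$ with $X_0\cdot\nabla\sigma\le-1$ near $\partial\Omega$. For small $\rho$ we have $X_0\cdot\nabla\sigma_\rho\le-\frac12$ in a fixed neighbourhood of $\partial\Omega$. Let $0\le\zeta\le1$ be smooth, supported in $U_2$, and equal to $1$ in $U_3$. Let $T_t$ be the flow of $\zeta X_0$. Then $T_t\Omega_\rho\subset\Omega_\rho$ for $t\ge0$.

Take $t=C_1\rho$ and $\Sigma=\Omega_\rho\setminus T_t\Omega_\rho$. If $x\in\Omega_\rho\cap B_{7\rho}(x_j)$, then $\sigma_\rho(T_{-t}x)\ge-C\rho+t/2$. This exceeds $2\rho\omega$ once $C_1$ is fixed large, so $x\in\Sigma$. It is therefore enough to bound
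\[
E:=\int_\Sigma|\nabla\varphi|^p,\qquad\text{where }\varphi=\varphi^a .
\]

The function $\varphi\circ T_t$ is an admissible competitor, because $T_t$ is the identity outside $U_2$. Since $DT_t=\mathrm{Id}+O(t)$, a change of variables gives
\[
\int_{\Omega_\rho}|\nabla(\varphi\circ T_t)|^p\le(1+Ct)\int_{T_t\Omega_\rho}|\nabla\varphi|^p\le\int_{\Omega_\rho}|\nabla\varphi|^p-E+Ct .
\]
Thus $I_a(\varphi)\le I_a(\varphi\circ T_t)$ implies
\[
\frac Ep\le Ct+\int_{\partial\Omega_\rho}h_a\,(\varphi-\varphi\circ T_t)\,dS
\le Ct+C\int_{\partial\Omega_\rho}\int_0^th_a(x)\,|\nabla\varphi(T_\tau x)|\,d\tau\,dS(x).
\]
On $(\partial\Omega_\rho\cap\operatorname{supp}h_a)\times(0,t)$, the map $(x,\tau)\mapsto T_\tau x$ is injective and its Jacobian is bounded below. Indeed, the field equals $X_0$ there and is uniformly transversal to the level sets of $\sigma_\rho$. The image of this map lies in $\Sigma$, since $T_\tau x=T_ty$ with $y\in\Omega_\rho$ would give $x=T_{t-\tau}y\in\Omega_\rho$. H\"older's inequality now yields
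\[
E\le Ct+C\|a\|\,t^{1/p'}E^{1/p}.
\]
By Young's inequality $E\le Ct$, and \eqref{strip} follows.

\smallskip
\emph{4. The fixed point.}
Define
\[
\Lambda_j(a)=1+\Big(\rho^{-d}\int_{\Omega_\rho\cap B_{7\rho}(x_j)}|\nabla\varphi^a|^p\Big)^{1/p}+\Big(\sum_{k:\,|x_k-x_j|<10\rho}a_k\Big)^{1/(p-1)} .
\]
Apply (F3) around $\hat x_j$ at scale $3\rho$. For $x,y\in\overline{\Omega_\rho}\cap B_{2\rho}(x_j)$ it gives
\begin{equation}\label{grad}
|\nabla\varphi^a(x)|\le C\Lambda_j(a),\qquad|\nabla\varphi^a(x)-\nabla\varphi^a(y)|\le C\Lambda_j(a)\Big(\frac{|x-y|}{\rho}\Big)^{\vartheta}.
\end{equation}
By \eqref{strip} and bounded overlap, $\rho^{d-1}\sum_j\Lambda_j(a)^p\le C$ when $\|a\|\le1$. Set
\[
\kappa=\omega^{\vartheta/(2p')},\qquad F(a)=\big(\kappa\,\Lambda_j(a)^{p-1}\big)_{j\in J}.
\]
Since $(p-1)p'=p$, we get $\|F(a)\|\le C\kappa$. For small $\rho$, the continuous map $F$ therefore sends the compact convex set $\{a\in[0,\infty)^J:\|a\|\le1\}$ into itself. By Brouwer's theorem there is $a$ with
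\begin{equation}\label{fix}
a_j=\kappa\,\Lambda_j(a)^{p-1}\quad\text{for all }j,\qquad\|a\|\le C\kappa .
\end{equation}
We let $\varphi_\rho=\varphi^a$ and $\Lambda_j=\Lambda_j(a)$ for this $a$.

\smallskip
\emph{5. The sign of the normal derivative.}
Let $x\in\partial\Omega\cap\overline{U_4}$, and choose $j$ with $|x-x_j|<\rho$. Then $\hat x\in B_{2\rho}(x_j)$. By \eqref{grad}, $\varphi_\rho$ is $C^1$ up to $\partial\Omega_\rho$ near $\hat x$, so the flux condition holds pointwise. With $q=\nabla\varphi_\rho(\hat x)$, it gives
\[
|q|^{p-2}\,q\cdot n_\rho(\hat x)=h_a(\hat x)\ge a_j=\kappa\Lambda_j^{p-1}.
\]
In particular $\kappa^{1/(p-1)}\Lambda_j\le|q|\le C\Lambda_j$, and so
\[
q\cdot n_\rho(\hat x)=|q|\,\frac{h_a(\hat x)}{|q|^{p-1}}\ge c\,\kappa^{p'}\Lambda_j=c\,\omega^{\vartheta/2}\Lambda_j .
\]
Using \eqref{close} and \eqref{grad}, we conclude that
\[
\nabla\varphi_\rho(x)\cdot n(x)\ge\big(c\,\omega^{\vartheta/2}-C\omega^\vartheta-C\omega\big)\Lambda_j>0
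\]
for small $\rho$. This is (a).

\smallskip
\emph{6. Convergence.}
Let $\varphi_0$ be a weak limit point of $\varphi_\rho$ in $W^{1,p}(\Omega)$. It equals $w$ outside $U_1$, so it has trace $g$ on $\Gamma_D$. By \eqref{energy} and \eqref{fix}, its energy is at most that of $w$. Uniqueness of the minimizer gives $\varphi_0=w$. Hence $\varphi_\rho\to w$ in $L^p(\Omega)$, and (b) follows from interior estimates for $p$-harmonic functions.

For (c), note that $\|\varphi_\rho\|_{L^p(\Omega_\rho\setminus\Omega)}\to0$, by the uniform Sobolev inequality and because $|\Omega_\rho\setminus\Omega|\to0$. Given $\eta>0$, choose $r<s$ such that $w$ oscillates by at most $\eta$ on $\Ob\cap B_{2r}(x)$ for each $x\in\Ob$. Let $x\in\Ob\cap\overline{U_4}$ and $k=w(x)-\eta$. Then $(k-\varphi_\rho)_+\le|w-\varphi_\rho|$ in $\Omega\cap B_{2r}(x)$, so
\[
\|(k-\varphi_\rho)_+\|_{L^p(\Omega_\rho\cap B_{2r}(x))}\to0 .
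\]
As $h_a\ge0$, (F2) applies and gives $\varphi_\rho\ge w-2\eta-o(1)$ in $\Ob\cap B_r(x)$. A finite covering completes the proof.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
By Lemma \ref{lem:weak} and symmetry, it remains to prove $u\le w$. A subsolution for $g$ is also one for any larger datum, so by approximation from above we may assume that $g$ is Lipschitz.

Fix $\eta>0$. By Lemma \ref{lem:ring}(a) and semicontinuity, there is $s>0$ such that $u\le w+\eta$ in $\Ob\setminus U_4$. Suppose that $K=\Ob\cap\overline{U_4}$ is nonempty, and let $\varphi_\rho$ be given by Proposition \ref{prop:bar}. Put
\[
\phi=\varphi_\rho-\tau\varphi_\rho^2,
\]
with $\tau>0$ so small that $2\tau\varphi_\rho<1$ near $K$. Then $\phi$ is an increasing concave function of $\varphi_\rho$, so it is $p$-superharmonic near $K$. By (F1), the maximum of $u-\phi$ over $K$ is attained at a point $x_0$ of $\Ob\cap\partial U_4$ or of $\partial\Omega\cap U_4$.

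In the second case $x_0\in\Gamma_N$, and $\partial_n\phi(x_0)>0$ by Proposition \ref{prop:bar}(a). Now $x_0$ is an interior point of $\Omega_\rho$ at which $\nabla\varphi_\rho\ne0$. Hence $\phi$ is smooth near $x_0$, and
\[
-\Delta_p^N\phi(x_0)=2\tau(p-1)|\nabla\varphi_\rho(x_0)|^2>0 .
\]
This contradicts Definition \ref{def:visc}. So $x_0\in\partial U_4$, and letting $\tau\to0$ gives
\[
u\le\varphi_\rho+\max_{\Ob\cap\partial U_4}(u-\varphi_\rho)\quad\text{in }K .
\]
Let $\rho\to0$ and use parts (b) and (c) of Proposition \ref{prop:bar}. We obtain $u\le w+\eta$ in $\Omega\cap U_4$, and hence in all of $\Omega$. As $\eta$ is arbitrary, $u\le w$ in $\Omega$. Lemma \ref{lem:ring} and the continuity of $w$ extend this inequality to $\partial\Omega$.
\end{proof}

\section{Proof of convergence: half-relaxed limits}\label{sec:conv}

With strong uniqueness available, the method of \cite{BS}, as applied in \cite{dTMP}, gives convergence.

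\begin{proof}[Proof of Theorem \ref{thm:conv}]
For $x\in\Ob$ define
\[
\overline u(x)=\limsup_{\eps\to0,\ \Ob\ni y\to x}u_\eps(y),\qquad\underline u(x)=\liminf_{\eps\to0,\ \Ob\ni y\to x}u_\eps(y).
\]
We show that $\overline u$ is a generalized subsolution. Suppose that $\phi$ and $x_0$ are as in Definition \ref{def:visc} and that (N) and (D) fail. Adding $|x-x_0|^4$ to $\phi$, we may assume that the maximum is strict. Then there are $\eps_k\to0$ and $x_k\to x_0$ such that $u_{\eps_k}(x_k)\to\overline u(x_0)$ and, in a fixed neighbourhood of $x_0$,
\[
u_{\eps_k}-\phi\le u_{\eps_k}(x_k)-\phi(x_k)+\eps_k^3 .
\]
If $x_k\in D_{\eps_k}$ infinitely often, then $x_0\in\Gamma_D$ and $\overline u(x_0)=g(x_0)$, so (D) holds. Hence, for large $k$, we have $x_k\notin D_{\eps_k}$ and $u_{\eps_k}(x_k)=A_{\eps_k}[u_{\eps_k}](x_k)$. The properties of an average give
\[
\phi(x_k)\le A_{\eps_k}[\phi](x_k)+\eps_k^3,\qquad\text{so that}\qquad\liminf Q_k\ge0 .
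\]

If $x_0\notin\overline{\Gamma_N}$, then $\dist(x_k,\partial\Omega)>\eps_k$ for large $k$, and Definition \ref{def:mvp}(i) applies. If $x_0\in\overline{\Gamma_N}$, then $\partial_n\phi(x_0)>0$, and Definition \ref{def:mvp}(ii) applies. In both cases $\Delta_p^N\phi(x_0)\ge0$, a contradiction.

Likewise $\underline u$ is a generalized supersolution. Theorem \ref{thm:sup} or Theorem \ref{thm:inf} gives $\overline u\le\underline u$. So the two limits coincide with a viscosity solution, which is unique, and the convergence is uniform because $\Ob$ is compact.
\end{proof}

\section{The infinity Laplacian in nonconvex domains}\label{sec:inf}

The estimates of Section \S\ref{sec:sup} degenerate as $p\to\infty$. In a $C^2$-domain, we use instead cones for the length metric $\ell$ of $\Ob$ as barriers. This section combines two known devices: a weighted doubling of variables of the kind used in \cite{Ba99}, and the argument of Armstrong and Smart \cite{AS}. Recall that $(\Ob,\ell)$ is a compact geodesic space and that $\ell(x,y)/|x-y|\to1$ as $|x-y|\to0$.

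\begin{lemma}\label{lem:cone}
Let $p=\infty$, let $\Omega$ be a $C^2$-domain, and let $u$ be a generalized subsolution. Let $W\subset\Ob\setminus\Gamma_D$ be nonempty and relatively open, $y_0\in\Ob\setminus W$, and $a\ge0$. Then $u-a\,\ell(\cdot,y_0)$ attains its maximum over $\overline W$ on $\overline W\setminus W$.
\end{lemma}

\begin{proof}
Suppose not. Let $L$ be the $\ell$-diameter of $\Ob$, and put
\[
f(t)=at+\tau t(3L-t),\qquad\mathcal C=f(\ell(\cdot,y_0)).
\]
For small $\tau>0$, all maximum points of $u-\mathcal C$ over $\overline W$ lie in $W$. On $[0,L]$ we have $f'>0$ and $f''=-2\tau$.

\emph{1. Test functions for the cone.}
Let $\psi$ touch $\mathcal C$ from below at $y\ne y_0$. Write $q=\nabla\psi(y)$ and $f'=f'(\ell(y,y_0))$. Following a geodesic from $y_0$ to $y$, we find a unit vector $\nu$ with $q\cdot\nu\ge f'$, and $\nu\cdot n(y)\ge0$ if $y\in\partial\Omega$. In particular $q\ne0$.

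If $q$ points into $\Omega$, moving in the direction $q$ shows that $|q|\le f'$, and then $q=f'\nu$. Therefore $q\cdot n(y)\ge0$ if $y\in\partial\Omega$. If $y\in\Omega$, then $q=f'\nu$, and the geodesic ends with a segment of direction $\nu$. Along this segment $\mathcal C$ has second derivative $-2\tau$, so $\Delta^N_\infty\psi(y)\le-2\tau$.

\emph{2. Doubling of variables.}
Let $\sigma\in C^2(\R^d)$ be a defining function with $\nabla\sigma=n$ on $\partial\Omega$, and set
\[
\Psi_k(x,y)=k|x-y|^2e^{K(\sigma(x)+\sigma(y))}.
\]
We have $(x-y)\cdot n(x)\ge-C|x-y|^2$ for $x\in\partial\Omega$ and $y\in\Ob$. So, for $K$ fixed large and $x\ne y$, the derivative $\nabla_x\Psi_k\cdot n(x)$ is positive if $x\in\partial\Omega$, and $\nabla_y\Psi_k\cdot n(y)$ is positive if $y\in\partial\Omega$.

Let $(x_k,y_k)$ maximize $u(x)-\mathcal C(y)-\Psi_k(x,y)$ over $\overline W\times\overline W$. Then $k|x_k-y_k|^2\to0$, and $x_k,y_k\in W$ for large $k$. By Step 1, $x_k\neq y_k$ and $y_k\in\Omega$. Let $\nu_1$ and $\nu_2$ be the directions of $\nabla_x\Psi_k$ and $-\nabla_y\Psi_k$ at $(x_k,y_k)$. Direct differentiation gives $|\nu_1-\nu_2|\le C|x_k-y_k|$.

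By \cite[Theorem 3.2]{CIL}, there are a limiting superjet $(\nabla_x\Psi_k,X)$ of $u$ at $x_k$ and a limiting subjet $(-\nabla_y\Psi_k,Y)$ of $\mathcal C$ at $y_k$ such that
\[
\langle X\nu_1,\nu_1\rangle-\langle Y\nu_2,\nu_2\rangle\le\big\langle D^2\Psi_k(\nu_1,\nu_2),(\nu_1,\nu_2)\big\rangle+\frac1k\le Ck|x_k-y_k|^2+\frac1k .
\]
Alternatives (N) and (D) fail for all jets near the first one, so $\langle X\nu_1,\nu_1\rangle\ge0$. By Step 1, $\langle Y\nu_2,\nu_2\rangle\le-2\tau$. Letting $k\to\infty$ gives $2\tau\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $\mathcal B_t(x)$ be the closed $\ell$-ball of radius $t$, and put
\[
U(x)=\max_{\mathcal B_t(x)}u,\qquad V(x)=\min_{\mathcal B_t(x)}v,\qquad Z_t=\{x:\ell(x,\Gamma_D)\le2t\}.
\]
For a function $f$ write $S^+f(x)=\sup_{\mathcal B_t(x)}f-f(x)$ and $S^-f(x)=f(x)-\inf_{\mathcal B_t(x)}f$.

For $x\notin Z_t$, Lemma \ref{lem:cone} in $W=\{0<\ell(\cdot,x)<2t\}$ gives $2U(x)\le u(x)+\max_{\mathcal B_{2t}(x)}u$. The last maximum equals $\max_{\mathcal B_t(x)}U$, and $U\ge u(x)$ in $\mathcal B_t(x)$. Hence $S^-U\le S^+U$ outside $Z_t$. Symmetrically, $S^+V\le S^-V$ there.

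Let $E$ be the compact set where $U-V$ is maximal, and suppose that $E\cap Z_t=\emptyset$. On $E$ we have
\[
S^+U\le S^+V\le S^-V\le S^-U\le S^+U,
\]
so these four quantities coincide. Let $E'$ be the compact subset of $E$ on which $U|_E$ is maximal. If $x\in E'$ and $y$ maximizes $U$ over $\mathcal B_t(x)$, then
\[
V(y)-V(x)\le S^+V(x)=U(y)-U(x).
\]
So $y\in E$, and therefore $U(y)=U(x)$. All four quantities then vanish at $x$, which means that $U$ and $V$ are constant on $\mathcal B_t(x)$. Thus $E'$ is also open, and $E'=\Ob$. This contradicts $E\cap Z_t=\emptyset$.

We have shown that $\max_{\Ob}(u-v)\le\max_{Z_t}(U-V)$. Let $t\to0$. By semicontinuity and Lemma \ref{lem:ring}(a), we get $\max_{\Ob}(u-v)\le\max_{\Gamma_D}(u-v)\le0$.
\end{proof}

\section{Some examples and a counterexample}\label{sec:ex}

\subsection{Case $p\in[2,\infty]$: Tug-of-war with noise confined to the domain}
Let $A_\eps$ be the average in \eqref{TOW}, with $\alpha=1$ when $p=\infty$. Let $A_\eps^0$ be the same average over the full ball. It is well known that $A^0_\eps$ has the expansion in Definition \ref{def:mvp}(i), with $c=\frac1{2(p+d)}$ for $p<\infty$ and $c=\frac12$ for $p=\infty$; see \cite{MPR,dTMP}. For a smooth $\phi$ defined on the full ball, this expansion holds wherever the ball is located.

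Since $A_\eps$ is odd, property (ii) follows if we show that $\partial_n\phi(x_0)>0$ implies
\[
A_{\eps_k}[\phi](x_k)\le A^0_{\eps_k}[\phi](x_k)\quad\text{for large }k .
\]
We compare the three terms.

Restricting the ball does not increase the supremum. The minimum of $\phi$ over the closed ball is attained at $x_k-\eps_k(\nu+o(1))$, where $\nu=\nabla\phi(x_0)/|\nabla\phi(x_0)|$. As $\nu\cdot n(x_0)>0$, the segment from $x_k$ to this point lies in $\Ob$. So the infimum is unchanged.

For the integral term, choose coordinates with $n(x_0)=-e_d$. After translation by $x_k$ and dilation by $1/\eps_k$, the removed part of the ball is
\[
E_k=\{y\in B_1:y_d<\psi_k(y')\},\qquad\operatorname{Lip}\psi_k\to0,\qquad\psi_k(0)\le0 .
\]
We only need to consider subsequences along which $|E_k|>0$ and $\psi_k(0)\to-t$, and then $t\in[0,1]$. If $t<1$, the sets $E_k$ converge in measure to a spherical cap. If $t=1$, they shrink to the point $-e_d$. In both cases their centroids converge to $c_t\,n(x_0)$ for some $c_t>0$. The mean of $\phi$ over the removed part is therefore
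\[
\phi(x_k)+\eps_k\big(c_t\,\partial_n\phi(x_0)+o(1)\big),
\]
which exceeds the mean $\phi(x_k)+O(\eps_k^2)$ over the full ball. Removing that part lowers the mean, as required.

It remains to see that \eqref{DPP} has solutions with $\min G\le u_\eps\le\max G$. For $p=\infty$ this is Tarski's fixed point theorem. For $p<\infty$ we argue as in \cite{LPS}. Iterate the right-hand side of \eqref{DPP}, starting from the function equal to $G$ in $D_\eps$ and to $\min G$ elsewhere. This gives Borel functions $u^k$ that increase to a bounded function $u$. The errors $e_k=u-u^k$ satisfy
\[
\sup e_{k+1}\le\alpha\sup e_k+C\eps^{-d}\int_\Omega e_k,\qquad\int_\Omega e_k\to0 .
\]
Since $\alpha<1$, the convergence is uniform, and $u$ solves \eqref{DPP}.

Thus the scheme \eqref{TOW} converges uniformly in every bounded $C^1$-domain when $2\le p<\infty$, and in every bounded $C^2$-domain when $p=\infty$.

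\subsection{Case $p\in(1,\infty]$: Explicit reflection}
Where $\dist(x,\partial\Omega)>\eps$, use any average with steps of length at most $\eps$ that satisfies Definition \ref{def:mvp}(i). For $1<p<2$ one can take the average of \cite{Lew}, with $\eps$ rescaled. At the remaining points put
\[
A_\eps[v](x)=v(x-\eps N(x)),
\]
where $N$ is a continuous unit vector field near $\partial\Omega$ that extends $n$. For small $\eps$, the point $x-\eps N(x)$ lies in $\Omega$. Along sequences of such points,
\[
A_{\eps_k}[\phi](x_k)-\phi(x_k)=-\eps_k\big(\partial_n\phi(x_0)+o(1)\big),
\]
so (ii) holds. Theorem \ref{thm:conv} applies to any uniformly bounded family of solutions.

\subsection{Failure of comparison in Lipschitz domains}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
Choose a measurable set $S\subset[-1,1]$ that meets every subinterval in a set of positive but not full measure. Put
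\[
\psi(t)=\delta\int_{-1}^t(2\cdot\mathbf 1_S-1).
\]
We may choose $S$ so that $\psi(1)=0$ and $\psi(0)<0$. Let $\Gamma_N$ be the graph of $\psi$ over $(-1,1)$. Close it up by a smooth arc $\Gamma_D\subset\{x_2\ge0\}$ that has horizontal ends, in such a way that $\Omega$ lies above $\Gamma_N$. At every point of $\Gamma_N$, both $\nu_+=(\delta,-1)$ and $\nu_-=(-\delta,-1)$ are limits of normals, up to normalization. Take
\[
g=x_1,\qquad v=x_1,\qquad u=x_1-\tfrac\delta2x_2 .
\]
The functions $u$ and $v$ are affine, and $u\le g=v$ on $\Gamma_D$. So only the points of $\Gamma_N$ need to be checked.

If $u-\phi$ has a local maximum at such a point, then $\xi=\nabla\phi-\nabla u$ satisfies $\xi\cdot(\pm1,\delta)\ge0$. This means $|\xi_1|\le\delta\xi_2$, and hence
\[
\nabla\phi\cdot\nu_-=-\tfrac\delta2-\delta\xi_1-\xi_2<0 .
\]
If $v-\phi$ has a local minimum, then $\xi=\nabla v-\nabla\phi$ satisfies the same constraint, and
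\[
\nabla\phi\cdot\nu_+=\delta-\delta\xi_1+\xi_2>0 .
\]
So $u$ is a generalized subsolution and $v$ is a generalized supersolution, for every $p$. However, $u>v$ near the point $(0,\psi(0))$.
\end{proof}

\end{document}
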